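\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}

\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\calh}{\mathcal H}
\newcommand{\calo}{\mathcal O}
\newcommand{\call}{\mathcal L}
\newcommand{\frakM}{\mathfrak M}
\newcommand{\one}{\mathbf 1}
\newcommand{\vep}{\varepsilon}
\newcommand{\gzeta}{\bar\zeta}
\newcommand{\pol}{\mathrm{pol}}
\newcommand{\wv}[2]{\left[\begin{smallmatrix}#1\\#2\end{smallmatrix}\right]}
\newcommand{\proofbegin}{\noindent{\bf Proof: }}
\newcommand{\proofend}{\hfill$\square$\par\medskip}

\begin{document}

\title[Renormalized multiple zeta values]{A short proof of the Guo--Zhang theorem on renormalized multiple zeta values}
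\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Most non-positive integer points are singular for the multiple zeta function. Guo and Zhang assigned values to these points by an algebraic Birkhoff decomposition followed by a limit in an auxiliary direction vector. Their main theorem says that the limit exists, recovers the values known from convergence, analytic continuation and harmonic regularization, and satisfies the quasi-shuffle relation. We give a short proof of the whole theorem. The existence of the limit, which is the hard part, follows from an induction on the length of a word in which no cancellation of poles has to be computed.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The {\bf multiple zeta function} is given, for $\mathrm{Re}(s_1+\cdots+s_j)>j$, $1\le j\le k$, by the series
\[
\zeta(s_1,\cdots,s_k)=\sum_{n_1>\cdots>n_k>0}\frac1{n_1^{s_1}\cdots n_k^{s_k}}.
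\]
Its values at positive integers with $s_1>1$ are the multiple zeta values (MZVs) of Hoffman~\cite{Ho0} and Zagier~\cite{Za}, and they multiply by the quasi-shuffle rule. Zhao~\cite{Zh1} and Akiyama, Egami and Tanigawa~\cite{AET} continued the function meromorphically to $\CC^k$. By~\cite{AET}, its set of singularities is exactly the union of the hyperplanes
\begin{equation}
s_1=1;\quad s_1+s_2=2,1,0,-2,-4,\cdots;\quad s_1+\cdots+s_j\in\ZZ_{\le j}\ \ (3\le j\le k).
\label{eq:pole}
\end{equation}
So the continuation gives no value at a point of $\ZZ_{\le0}^k$ once $k\ge3$.

Guo and Zhang~\cite{GZ} supplied such values by renormalization. They damp the series by the factor $e^{(n_1r_1+\cdots+n_kr_k)\vep}$, expand the resulting sum $Z$ in $\vep$, and apply the Birkhoff decomposition of Connes and Kreimer~\cite{CK}. This yields a value $\zeta(\wv{\vec s}{\vec r})$ that depends on a direction $\vec r\in\RR_{>0}^k$. The renormalized MZV $\gzeta(\vec s)$ is its limit along $r_i=|s_i|+\delta$, $\delta\to0^+$. Their main theorem, Theorem~\ref{thm:main} below, treats arguments that are all positive or all non-positive. It asserts that the limit exists, extends the values known before, and obeys the quasi-shuffle rule.

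The difficulty comes from the arguments $s_i=0$, whose directions tend to zero. For instance,
\[
\zeta\big(\wv{0,\,0}{r_1,r_2}\big)=\frac13+\frac{r_1}{12(r_1+r_2)}
\]
has no limit at the origin, although its symmetrization is the constant $3/8$. One has to show that symmetrizing over each string of consecutive zeros always removes the offending denominators. In~\cite[\S5]{GZ} this is done by expanding the decomposition as a sum over ordered partitions and tracking the cancellations through nested inductions and several cases. The quasi-shuffle relation is then obtained in~\cite[\S6]{GZ} by counting orbits of group actions on stuffles.

The theorem is surveyed in~\cite{GPXZ}, and Zhao~\cite{Zh2} has given a $q$-analogue. We know of no earlier simplification of its proof. Other renormalizations, such as that of Manchon and Paycha~\cite{MP}, concern different numbers: at $(-1,-3)$ their value is $1/840$, while $\gzeta(-1,-3)=83/64512$. See~\cite{EMSZ} for a comparison.

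Our proof rests on two observations.
\begin{itemize}
\item The only denominators of $Z$ are the sums $r_1+\cdots+r_j$, and these are harmless when $s_1\ne0$. The usual recursion, which comes from $Z_+=Z_-\star Z$, loses this advantage because it evaluates $Z$ on all the suffixes of a word. The recursion that comes from $Z=Z_-^{\star(-1)}\star Z_+$ evaluates $Z$ only on the word itself.
\item When $s_1=0$ no recursion is needed. The map $Z_+$ is multiplicative, and the leading zeros of a symmetrized word can be split off by quasi-shuffle products.
\end{itemize}
Alternating the two steps proves that the limit exists. The quasi-shuffle relation follows because the symmetrized words span a subalgebra.

The ingredients have the following origins. The construction, the symmetrization over strings of zeros and the method for expanding $Z$ are due to Guo and Zhang. They also used multiplicativity to treat $\vec s=(0,\cdots,0)$ \cite[Proposition~4.9]{GZ}. Splitting off leading letters is the classical way to regularize MZVs with $s_1=1$ \cite{Ho1,IKZ}. The stability of non-singular words under taking prefixes was used, for another purpose, by Ebrahimi-Fard, Manchon, Singer and Zhao~\cite{EMSZ}. Our classes of words are elements of a partially commutative monoid~\cite{CF}, and Hopf algebras on such monoids were studied by Schmitt~\cite{Sc}. What we add is the induction of Section~\ref{sec:reg}, with the form of Lemma~\ref{lem:sym} that it requires.

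Section~\ref{sec:setup} contains the algebra and Section~\ref{sec:dir} constructs the directional values. In Section~\ref{sec:main} we state the main theorem and prove it, apart from the two points just discussed, which occupy Sections~\ref{sec:reg} and~\ref{sec:qs}. No result of~\cite{GZ} is assumed. Besides classical facts on Bernoulli numbers, we quote only what is needed to state the theorem: the quasi-shuffle Hopf algebra, the Birkhoff decomposition, the regularization of Ihara, Kaneko and Zagier, and the list in Eq.~(\ref{eq:pole}).

\section{The algebraic setup}
\label{sec:setup}

\subsection{Quasi-shuffle algebras and the Birkhoff decomposition}
Let $(M,\diamond)$ be a commutative semigroup, whose elements we call {\bf letters}. Let $\calh_M$ be the $\QQ$-vector space whose basis consists of the words in these letters, including the empty word $\one$. We write $X_w$ for the coefficient of a word $w$ in $X\in\calh_M$. The {\bf quasi-shuffle product} has unit $\one$ and is determined by
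\begin{equation}
au*bv=a(u*bv)+b(au*v)+(a\diamond b)(u*v)
\label{eq:qs}
\end{equation}
for letters $a,b$ and words $u,v$. With the coproduct $\Delta w=\sum_{uv=w}u\otimes v$, it makes $\calh_M$ a commutative connected filtered Hopf algebra~\cite{Ho2}. (The grading assumed in~\cite{Ho2} exists on finitely generated free commutative semigroups, and the axioms pass to any $M$ by substitution.) A homomorphism of semigroups induces a homomorphism of the corresponding algebras.

\begin{theorem}[{\cite{CK}, \cite[Theorem II.5.1]{Ma}}]
\label{thm:birk}
Let $K$ be a commutative $\QQ$-algebra and let $\phi:\calh_M\to K((\vep))$ be an algebra homomorphism to the ring of formal Laurent series. There are unique algebra homomorphisms $\phi_\pol,\phi_+:\calh_M\to K((\vep))$ such that, for every nonempty word $w$,
\[
\phi_\pol(w)\in\vep^{-1}K[\vep^{-1}],\qquad \phi_+(w)\in K[[\vep]],\qquad
\phi(w)=\sum_{uv=w}\phi_\pol(u)\phi_+(v).
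\]
\end{theorem}

This is the {\bf algebraic Birkhoff decomposition} $\phi=\phi_-^{\star(-1)}\star\phi_+$, where we have written $\phi_\pol$ for the convolution inverse $\phi_-^{\star(-1)}$ of the counterterm. For $w\ne\one$ it gives the recursion
\begin{equation}
\phi_\pol(w)+\phi_+(w)=\phi(w)-\sum_{uv=w,\ u,v\ne\one}\phi_\pol(u)\phi_+(v).
\label{eq:rec}
\end{equation}
The two terms on the left are the polar part and the power series part of the right hand side.

\subsection{Symmetric elements}
Fix a subset $N\subseteq M$ such that
\begin{equation}
a\diamond b\in N\ \Longrightarrow\ a\in N\text{ and }b\in N.
\label{eq:face}
\end{equation}
Write $w\sim w'$ if $w'$ is obtained from $w$ by repeatedly exchanging two adjacent letters that both lie in $N$. Let $[w]\in\calh_M$ be the sum of the words in the class of $w$. An element $X$ is {\bf symmetric} if $X_w$ depends only on the class of $w$, that is, if $X$ is a linear combination of class sums. A word is {\bf admissible} if it does not begin with a letter of $N$. This property depends only on the class of the word.

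\begin{lemma}
\label{lem:sym}
\begin{enumerate}
\item\label{it:prod} The symmetric elements form a subalgebra of $\calh_M$.
\item\label{it:cop} We have $\Delta[w]=\sum[u]\otimes[v]$, summed over the pairs of classes with $uv\sim w$. If $w$ is admissible, then so is each $u$.
\item\label{it:gen} If $w$ has length at most $k$, then $[w]$ lies in the subalgebra generated by the letters of $N$ and the sums $[v]$ with $v$ admissible of length at most $k$.
\end{enumerate}
\end{lemma}

\proofbegin
(\ref{it:prod}) Iterating Eq.~(\ref{eq:qs}) gives
\[
(X*Y)_{c_1\cdots c_k}=\sum X_{a_1\cdots a_k}Y_{b_1\cdots b_k},
\]
where each $(a_i,b_i)$ runs through $(c_i,\one)$, $(\one,c_i)$ and the pairs of letters with $a_i\diamond b_i=c_i$. Suppose that $c_i,c_{i+1}\in N$. By Eq.~(\ref{eq:face}), each of $a_i,b_i,a_{i+1},b_{i+1}$ is empty or lies in $N$. So, for symmetric $X$ and $Y$, exchanging the positions $i$ and $i+1$ changes no term of the sum.

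(\ref{it:cop}) We have $\Delta[w]=\sum_{uv\sim w}u\otimes v$, and the condition $uv\sim w$ depends only on the classes of $u$ and $v$. A prefix of an admissible word is admissible.

(\ref{it:gen}) Use induction on the length of $w$ and, for a given length, on the number $m$ of letters of $N$ with which $w$ begins. If $m=0$, then $w$ is admissible. Otherwise $w=zv$ with $z\in N$. A word in $z*[v]$ arises from some $v'\sim v$ by merging $z$ with a letter or by inserting it. Merging gives a word shorter than $w$. Inserting $z$ somewhere to the right of a letter outside $N$ gives a word that begins with only $m-1$ letters of $N$. Every other insertion gives a word equivalent to $w$, and $w$ itself occurs. Hence, by (\ref{it:prod}),
\[
z*[v]=c\,[w]+(\text{a linear combination of earlier class sums})
\]
with an integer $c>0$. Since $[v]$ also comes earlier in the induction, the claim follows.
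\proofend

\section{Renormalized directional multiple zeta values}
\label{sec:dir}

\subsection{Expansions of the regularized sums}
For $\vec s\in\ZZ^k$, $\vec r\in\RR_{>0}^k$ and $\vep<0$, the {\bf directional regularized MZV} is the convergent sum
\[
Z\big(\wv{\vec s}{\vec r}\big)=\sum_{n_1>\cdots>n_k>0}\frac{e^{(n_1r_1+\cdots+n_kr_k)\vep}}{n_1^{s_1}\cdots n_k^{s_k}},
\]
regarded as a function of $\vep$. It equals $1$ when $k=0$. Put $T=-\ln(-\vep)$, and let $\CC\{\vep\}$ be the ring of convergent power series. A nonzero expression in $\call=\CC\{\vep\}[\vep^{-1}][T]$, with lowest term $p(T)\vep^m$, is asymptotic to that term as $\vep\to0^-$. So a function of this form determines its expansion, and we can regard $\call$ both as a ring of germs of functions and as a subring of $\CC[T]((\vep))$. We will use the classical expansion
\begin{equation}
f(x):=\frac{e^x}{1-e^x}=-\frac1x+h(x),\qquad h(x)=\sum_{j\ge0}\zeta(-j)\frac{x^j}{j!}\in\QQ[[x]].
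\label{eq:f}
\end{equation}

\begin{prop}
\label{pp:exp}
\begin{enumerate}
\item\label{it:expneg} For $\vec s\in\ZZ_{\le0}^k$, the sum $Z(\wv{\vec s}{\vec r})$ is a Laurent series in $\vep$ over the ring generated by $\QQ$ and $(r_1+\cdots+r_j)^{\pm1}$, $1\le j\le k$.
\item\label{it:exppos} For $\vec s\in\ZZ_{>0}^k$, it lies in $\CC\{\vep\}[T]$.
\end{enumerate}
\end{prop}

\proofbegin
(\ref{it:expneg}) Put $n_{k+1}=0$. Summing over the differences $n_j-n_{j+1}$ when $\vec s=\vec 0$, and then differentiating, we get
\begin{equation}
Z\big(\wv{\vec s}{\vec r}\big)=\Big(\partial_{x_1}^{|s_1|}\cdots\partial_{x_k}^{|s_k|}\prod_{j=1}^kf(x_1+\cdots+x_j)\Big)\Big|_{\vec x=\vep\vec r}.
\label{eq:prod}
\end{equation}
Now apply the Leibniz rule and Eq.~(\ref{eq:f}).

(\ref{it:exppos}) The ring $\call$ is closed under taking antiderivatives. Indeed, a convergent Laurent series has the form $c/\vep+g'$ with $g$ another such series, and
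\[
\int\Big(\frac c\vep+g'\Big)T^j\,d\vep=-\frac{c\,T^{j+1}}{j+1}+gT^j+j\int\frac g\vep\,T^{j-1}\,d\vep .
\]
We show that $Z(\wv{\vec s}{\vec r})\in\call$ for all $\vec s\in\ZZ_{\ge0}^k$ by induction on $k+\sum s_i$, starting from $k=0$. If all $s_i$ are positive, then the derivative in $\vep$ is a linear combination of the sums in which one $s_i$ is lowered by $1$, and we integrate. If some $s_i=0$, put $x=r_i\vep$ and use
\[
\sum_{n_i=n_{i+1}+1}^{n_{i-1}-1}e^{n_ix}=f(x)e^{n_{i+1}x}-(1+f(x))e^{n_{i-1}x},
\]
where for $i=1$ the sum is infinite and the last term is absent. This expresses $Z(\wv{\vec s}{\vec r})$, with coefficients in $\call$, by sums in which $s_i$ is deleted. This completes the induction. Finally, for positive arguments,
\[
0<Z\big(\wv{\vec s}{\vec r}\big)\le\prod_{i=1}^k\big(-\ln(1-e^{r_i\vep})\big)=O(T^k),
\]
so no negative power of $\vep$ occurs.
\proofend

\subsection{The directional values}
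Consider the semigroups $\frakM^+=\ZZ_{>0}\times\RR_{>0}$ and $\frakM^-=\ZZ_{\le0}\times\RR_{>0}$ under addition, and read $\wv{\vec s}{\vec r}$ as the word with letters $\wv{s_i}{r_i}$. Splitting a product of two nested sums according to whether the first index of one is greater than, less than or equal to that of the other reproduces Eq.~(\ref{eq:qs}). Thus $Z$ defines algebra homomorphisms $\calh_{\frakM^\pm}\to\CC[T]((\vep))$, to which Theorem~\ref{thm:birk} applies.

\begin{defn}[\cite{GZ}]
The {\bf renormalized directional MZV} $\zeta(\wv{\vec s}{\vec r})\in\CC[T]$ is the coefficient of $\vep^0$ in $Z_+(\wv{\vec s}{\vec r})$.
\end{defn}

Extended linearly, $\zeta$ is an algebra homomorphism on $\calh_{\frakM^+}$ and on $\calh_{\frakM^-}$. In~\cite{GZ} the decomposition is carried out over $\ZZ\times\RR_{>0}$. The values are the same, since Eq.~(\ref{eq:rec}) involves only subwords of $w$.

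\section{Renormalized multiple zeta values}
\label{sec:main}

\subsection{The definition and the main theorem}

\begin{defn}[\cite{GZ}]
The {\bf renormalized MZV} at $\vec s\in\ZZ_{>0}^k\cup\ZZ_{\le0}^k$ is
\begin{equation}
\gzeta(\vec s)=\lim_{\delta\to0^+}\zeta\big(\wv{s_1,\ \cdots,\ s_k}{|s_1|+\delta,\cdots,|s_k|+\delta}\big).
\label{eq:def}
\end{equation}
\end{defn}

By~\cite[Proposition 1]{IKZ}, there is a unique algebra homomorphism $\calh_{\ZZ_{>0}}\to\RR[T]$, $\vec s\mapsto Z^*_{\vec s}(T)$, with $Z^*_{(1)}(T)=T$ and $Z^*_{\vec s}(T)=\zeta(\vec s)$ for $s_1>1$. This is the regularization of Ihara, Kaneko and Zagier.

For $\vec s\in\ZZ_{\le0}^k$, let $\Sigma(\vec s)$ be the group generated by the transpositions $(i,i+1)$ with $s_i=s_{i+1}=0$. It is the product of the symmetric groups of the maximal strings of zeros in $\vec s$. Define the {\bf symmetrized value}
\[
A_{\vec s}(\vec r)=\frac1{|\Sigma(\vec s)|}\sum_{\sigma\in\Sigma(\vec s)}\zeta\big(\wv{s_1,\ \cdots,\ s_k}{r_{\sigma(1)},\cdots,r_{\sigma(k)}}\big).
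\]
Limits in $\vec r$ are always taken through vectors with positive entries.

\begin{theorem}[{Guo--Zhang \cite[Theorem 4.2]{GZ}}]
\label{thm:main}
Every $\vec s\in\ZZ_{>0}^k\cup\ZZ_{\le0}^k$ gives a finite limit in Eq.~(\ref{eq:def}), and the following statements hold.
\begin{enumerate}
\item\label{it:conv} If $\vec s\in\ZZ_{>0}^k$ and $s_1>1$, then $\gzeta(\vec s)=\zeta(\wv{\vec s}{\vec r})=\zeta(\vec s)$ for every $\vec r\in\RR_{>0}^k$.
\item\label{it:pos} If $\vec s\in\ZZ_{>0}^k$, then $\gzeta(\vec s)=\zeta(\wv{\vec s}{\vec s})=Z^*_{\vec s}(T)$.
\item\label{it:neg} If $\vec s\in\ZZ_{<0}^k$, then $\gzeta(\vec s)=\zeta(\wv{\vec s}{-\vec s})=\lim_{\vec r\to-\vec s}\zeta(\wv{\vec s}{\vec r})$.
\item\label{it:nonp} If $\vec s\in\ZZ_{\le0}^k$, then $\gzeta(\vec s)=\lim_{\vec r\to-\vec s}A_{\vec s}(\vec r)$. If moreover the continued multiple zeta function is holomorphic at $\vec s$, then $\gzeta(\vec s)=\zeta(\vec s)$.
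\item\label{it:pqs} The quasi-shuffle relation $\gzeta(\vec a)\gzeta(\vec b)=\gzeta(\vec a*\vec b)$ holds for all vectors $\vec a,\vec b$ of positive integers, where $\gzeta$ is extended linearly.
\item\label{it:nqs} The same relation holds for all vectors $\vec a,\vec b$ of non-positive integers.
\end{enumerate}
\end{theorem}

\proofbegin
Items (\ref{it:conv}), (\ref{it:pos}) and (\ref{it:pqs}) are proved in \S\ref{ss:pos}. Items (\ref{it:neg}) and (\ref{it:nonp}) are Corollary~\ref{co:lim} and Proposition~\ref{pp:ana}. The existence of the limit is established along with them. Item (\ref{it:nqs}) is Theorem~\ref{thm:qs}.
\proofend

\noindent{\bf Remark: }The factor $1/|\Sigma(\vec s)|$ is not displayed in item (4) of \cite[Theorem 4.2]{GZ}. It is present in \cite[Corollary 4.12]{GZ}, from which that item is taken.

\subsection{Positive arguments}
\label{ss:pos}

\begin{prop}
\label{pp:pos}
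Let $\vec s\in\ZZ_{>0}^k$, $\vec r\in\RR_{>0}^k$ and $c>0$. If $s_1>1$, then $\zeta(\wv{\vec s}{\vec r})=\zeta(\vec s)$. If $r_i=c$ for every $i$ with $s_i=1$, then
\begin{equation}
\zeta\big(\wv{\vec s}{\vec r}\big)=Z^*_{\vec s}(T-\ln c).
\label{eq:ikz}
\end{equation}
\end{prop}

\proofbegin
By Proposition~\ref{pp:exp}.(\ref{it:exppos}) and Eq.~(\ref{eq:rec}), we have $Z_+=Z$ on $\calh_{\frakM^+}$. So $\zeta(w)$ is the unique polynomial in $T$ with $Z(w)=\zeta(w)+o(1)$ as $\vep\to0^-$. The first claim follows by monotone convergence. Also $Z(\wv1c)=-\ln(1-e^{c\vep})$ gives $\zeta(\wv1c)=T-\ln c$.

Let $N=\{\wv1c\}$, and let $M\subseteq\frakM^+$ be the semigroup consisting of $\wv1c$ and all $\wv sr$ with $s>1$. Eq.~(\ref{eq:face}) holds vacuously, and $[w]=w$ for every word. Both sides of Eq.~(\ref{eq:ikz}) are algebra homomorphisms on $\calh_M$, and we have just seen that they agree on $N$ and on the admissible words. By Lemma~\ref{lem:sym}.(\ref{it:gen}) they are equal.
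\proofend

The direction $r_i=s_i+\delta$ therefore gives the value $Z^*_{\vec s}(T-\ln(1+\delta))$ for every $\delta\ge0$. This proves items (\ref{it:conv}) and (\ref{it:pos}) of Theorem~\ref{thm:main}. Item (\ref{it:pqs}) follows since $Z^*$ is an algebra homomorphism.

\subsection{Non-positive arguments}
The central statement is the following one, which is proved in Section~\ref{sec:reg}.

\begin{theorem}
\label{thm:reg}
For $\vec s\in\ZZ_{\le0}^k$, the function $A_{\vec s}$ is a quotient of polynomials in $\QQ[r_1,\cdots,r_k]$ whose denominator has no zero on $\RR_{>0}^k\cup\{-\vec s\}$.
\end{theorem}

\begin{coro}
\label{co:lim}
For $\vec s\in\ZZ_{\le0}^k$, the limit $\gzeta(\vec s)$ exists, is rational, and equals $\lim_{\vec r\to-\vec s}A_{\vec s}(\vec r)$. For $\vec s\in\ZZ_{<0}^k$, it also equals $\zeta(\wv{\vec s}{-\vec s})$ and $\lim_{\vec r\to-\vec s}\zeta(\wv{\vec s}{\vec r})$.
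\end{coro}

\proofbegin
By Theorem~\ref{thm:reg}, $A_{\vec s}$ extends continuously to $-\vec s$, with a rational value there. We have $A_{\vec s}(\vec r)=\zeta(\wv{\vec s}{\vec r})$ whenever $\Sigma(\vec s)$ fixes $\vec r$. This holds for the directions in Eq.~(\ref{eq:def}), and it holds for all directions if no $s_i$ is zero.
\proofend

\subsection{Agreement with the analytic continuation}

\begin{prop}
\label{pp:ana}
If the multiple zeta function is holomorphic at $\vec s\in\ZZ_{\le0}^k$, then $\gzeta(\vec s)=\zeta(\vec s)$.
\end{prop}

\proofbegin
By Eq.~(\ref{eq:pole}), either $\vec s=(-a)$, or $\vec s=(-a,-b)$ with $n=a+b$ odd. In length one, Eqs.~(\ref{eq:rec}), (\ref{eq:f}) and (\ref{eq:prod}) give
\begin{equation}
Z_\pol\big(\wv{-a}r\big)=\partial_x^a(-1/x)\big|_{x=r\vep},\qquad Z_+\big(\wv{-a}r\big)=h^{(a)}(r\vep).
\label{eq:one}
\end{equation}
Hence $\gzeta(-a)=h^{(a)}(0)=\zeta(-a)$.

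In length two we show that both values equal $-\frac12(1+\delta_{b,0})\zeta(-n)$, where $\delta_{b,0}$ is the Kronecker symbol. The right hand side of Eq.~(\ref{eq:rec}) is the value at $(x,y)=(r_1\vep,r_2\vep)$ of $\partial_x^a\partial_y^bG$, where
\[
G(x,y)=f(x)f(x+y)+h(y)/x .
\]
Its coefficient of $\vep^0$ comes from the homogeneous component of $G$ of degree $n$. The functions $g=f+\frac12$ and $h+\frac12$ are odd, so the odd part of $G$ is $-\frac12\big(g(x)+g(x+y)+1/x\big)$. The component of degree $n$ is therefore $-\frac12\zeta(-n)\big(x^n+(x+y)^n\big)/n!$. Applying $\partial_x^a\partial_y^b$ gives the stated value, whatever the direction.

On the other side, Bernoulli's formula for $\sum_{0<n_2<n_1}n_2^b$, with $B_1=-\frac12$, gives
\[
\zeta(z,-b)=\frac1{b+1}\sum_{j=0}^b\binom{b+1}jB_j\,\zeta(z-b-1+j)-\delta_{b,0}\,\zeta(z)
\]
for $\mathrm{Re}\,z>b+2$. The line $s_2=-b$ meets the singular set in a discrete set, so the identity persists at $z=-a$. There the terms with $j$ even vanish, because $-n-1+j$ is negative and even. The terms with odd $j>1$ vanish because $B_j=0$. What remains is $-\frac12\zeta(-n)$ if $b>0$, and $-\zeta(-n)$ if $b=0$.
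\proofend

\section{The proof of Theorem~\ref{thm:reg}}
\label{sec:reg}

Fix $\vec s\in\ZZ_{\le0}^k$ and treat $r_1,\cdots,r_k$ as variables. Let $M$ be the semigroup generated under addition by the letters $z_i=\wv{s_i}{r_i}$. A letter of $M$ has the form $a=\wv{s_a}{r_a}$, where $s_a\le0$ and $r_a$ is a linear form that is positive on $\RR_{>0}^k$ and takes the value $-s_a$ at $\vec r=-\vec s$. Put
\[
N=\{a\in M\mid s_a=0\}.
\]
Eq.~(\ref{eq:face}) holds, since a sum of non-positive integers vanishes only if each of them does. Consider the rings of functions on $\RR_{>0}^k$
\[
\calo=\QQ[r_1,\cdots,r_k][\,r_a^{-1}\mid a\in M\setminus N\,]\ \subseteq\ K=\QQ[r_1,\cdots,r_k][\,r_a^{-1}\mid a\in M\,].
\]
The denominators allowed in $\calo$ have no zero on $\RR_{>0}^k\cup\{-\vec s\}$.

By Proposition~\ref{pp:exp}.(\ref{it:expneg}), $Z$ is an algebra homomorphism $\calh_M\to K((\vep))$, and we decompose it by Theorem~\ref{thm:birk}. Eq.~(\ref{eq:rec}) commutes with evaluation at any $\vec r\in\RR_{>0}^k$. So the constant term $\zeta(w)\in K$ of $Z_+(w)$ is the renormalized directional MZV, viewed as a function of $\vec r$.

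If $w=a_1\cdots a_\ell$ is admissible, then none of the letters $a_1\diamond\cdots\diamond a_j$ lies in $N$. Thus Proposition~\ref{pp:exp}.(\ref{it:expneg}) shows that
\begin{equation}
Z(w)\in\calo((\vep))\quad\text{for every admissible word }w.
\label{eq:adm}
\end{equation}

\begin{prop}
\label{pp:key}
For every word $w$ we have $Z_+([w])\in\calo[[\vep]]$. If $w$ is admissible, then also $Z_\pol([w])\in\calo((\vep))$.
\end{prop}

\proofbegin
We use induction on the length $\ell$ of $w$, the case $\ell=0$ being trivial. First let $w$ be admissible. Summing Eq.~(\ref{eq:rec}) over the class of $w$ and using Lemma~\ref{lem:sym}.(\ref{it:cop}), we obtain
\[
Z_\pol([w])+Z_+([w])=Z([w])-\sum Z_\pol([u])\,Z_+([v]),
\]
where $u$ and $v$ are shorter than $w$, and $u$ is admissible. The right hand side has coefficients in $\calo$ by Eq.~(\ref{eq:adm}) and the induction hypothesis. Hence so do its polar part $Z_\pol([w])$ and its power series part $Z_+([w])$.

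We now know that the algebra homomorphism $Z_+$ sends $[v]$ into $\calo[[\vep]]$ for every admissible $v$ of length at most $\ell$. By Eq.~(\ref{eq:one}), it sends a letter $a\in N$ to $h(r_a\vep)\in\calo[[\vep]]$. By Lemma~\ref{lem:sym}.(\ref{it:gen}), it therefore sends $[w]$ into $\calo[[\vep]]$ for every $w$ of length $\ell$.
\proofend

For $w=z_1\cdots z_k$, the constant term of $Z_+([w])$ is $|\Sigma(\vec s)|\,A_{\vec s}$. So $A_{\vec s}\in\calo$, and Theorem~\ref{thm:reg} is proved.

\section{The quasi-shuffle relation at non-positive arguments}
\label{sec:qs}

\begin{theorem}
\label{thm:qs}
If $\vec a$ and $\vec b$ are vectors of non-positive integers, then $\gzeta(\vec a)\gzeta(\vec b)=\gzeta(\vec a*\vec b)$.
\end{theorem}

\proofbegin
Use the notation of Section~\ref{sec:reg} for the concatenation $\vec s=(\vec a,\vec b)$. Write a word in $M$ as $w=\wv{\vec s_w}{\vec r_w}$, and let $\pi:\calh_M\to\calh_{\ZZ_{\le0}}$ be the algebra homomorphism $w\mapsto\vec s_w$. The class of $w$ is its orbit under $\Sigma(\vec s_w)$, so the mean of $\zeta$ over this class is $A_{\vec s_w}(\vec r_w)$. As $\vec r\to-\vec s$ we have $\vec r_w\to-\vec s_w$. Hence, for every symmetric $X$, Corollary~\ref{co:lim} gives
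\begin{equation}
\zeta(X)=\sum_wX_w\,A_{\vec s_w}(\vec r_w)\ \longrightarrow\ \sum_wX_w\,\gzeta(\vec s_w)=\gzeta(\pi X).
\label{eq:limit}
\end{equation}
Let $\ell$ be the length of $\vec a$. Let $X$ be the mean of the words in the class of $z_1\cdots z_\ell$, and $Y$ the mean of those in the class of $z_{\ell+1}\cdots z_k$. Then $\pi X=\vec a$, $\pi Y=\vec b$ and $\pi(X*Y)=\vec a*\vec b$. By Lemma~\ref{lem:sym}.(\ref{it:prod}), $X*Y$ is symmetric along with $X$ and $Y$. The theorem follows on applying Eq.~(\ref{eq:limit}) to the three terms of the identity $\zeta(X)\zeta(Y)=\zeta(X*Y)$.
\proofend

\end{document}
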